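# Equicontinuous factors of distal systems without minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furstenberg proved that every nontrivial minimal distal system has a nontrivial equicontinuous factor. We settle the question of whether minimality can be dropped. On a closed connected manifold it can be dropped for homeomorphisms exactly in dimensions at most 2, and for flows exactly in dimensions at most 3. Every closed connected Riemannian manifold of dimension at least 3 carries a volume-preserving bi-Lipschitz counterexample. In the low dimensions we prove more: a generic orbit closure is cut out by continuous invariant functions. Finally, for a σ-compact locally compact group, either every distal system is equicontinuous, or every distal system embeds in a distal system with no nontrivial equicontinuous factor.

## 1. Introduction

A *$G$-system* is a jointly continuous action of a topological group $G$ on a nonempty compact Hausdorff space. It is *nontrivial* if the space has more than one point. It is *distal* if the orbit closure of every pair $(x,y)$ with $x\ne y$ misses the diagonal. We reserve the word *flow* for continuous actions of $\mathbb R$. A *first integral* is a continuous invariant real function. A nonconstant first integral gives a nontrivial equicontinuous factor, on which $G$ acts trivially.

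The first step of Furstenberg's structure theorem [13] says that a nontrivial minimal distal metric system has a nontrivial equicontinuous factor. Every distal system is a disjoint union of minimal ones, which suggests the following question. It is Problem (8) in the introduction of Dai's paper [8].

> Does every non-minimal distal system have a nontrivial equicontinuous factor?

**Previous results.** Distal actions on zero-dimensional compact spaces are equicontinuous for a large class of groups. This was proved by Ellis [10] for generative groups and by Auslander, Glasner and Weiss [2] for finitely generated groups. It was extended to compactly generated groups by Reid [17] and Dai [8]. Dai deduced that the answer is yes if $G$ is compactly generated and the space is *disconnected* [8].

For connected spaces I know only of special cases. Shi, Xu and Yu [20] showed that a distal homeomorphism of the closed annulus that preserves the boundary components and has no periodic points decomposes the annulus continuously into invariant circles. Franks and Handel [12] and Le Calvez and Tal [15] proved continuity theorems for rotation numbers of zero-entropy annulus maps. Hauser and Jäger [14] and Edeko [9] restricted the possible maximal equicontinuous factors of systems on locally connected spaces.

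**New results.** The answer is no, already for $G=\mathbb Z$. On manifolds it depends only on the dimension.

**Theorem A.** *Let $M$ be a closed connected topological manifold of dimension $d\ge1$.*

1. *Every distal homeomorphism of $M$ has a nontrivial equicontinuous factor if and only if $d\le2$.*
2. *Every distal flow on $M$ has a nontrivial equicontinuous factor if and only if $d\le3$.*

The counterexamples can be chosen to be equicontinuous on every orbit closure.

**Theorem B.** *Let $d\ge3$ and $\varepsilon>0$. Let $M$ be a closed connected smooth Riemannian $d$-manifold, or the cube $[0,1]^d$. There is a volume-preserving $(1+\varepsilon)$-bi-Lipschitz homeomorphism $T$ of $M$, uniformly $\varepsilon$-close to the identity, with the following properties.*

1. *Every orbit closure is a periodic orbit, an odometer, or a cycle of finitely many circles whose return map is conjugate to an irrational rotation.*
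2. *$T$ has a fixed point, and it fixes $\partial M$ pointwise.*
3. *Every first integral of $T$ is constant.*

*In particular, $T$ is distal and has no nontrivial equicontinuous factor.*

The positive half of Theorem A comes from a stronger statement. Call an action *pointwise almost periodic* if every orbit closure is compact and minimal. A *surface* is a second countable Hausdorff 2-manifold without boundary. It need not be compact, connected or orientable.

**Theorem C.** *Consider either a pointwise almost periodic homeomorphism of a surface, or a distal flow on a closed 3-manifold. Then every nonempty invariant open set contains the support of a nonzero compactly supported first integral. Moreover, for a residual set of points $x$, the orbit closure of $x$ equals*
$$\{y:\ f(y)=f(x)\text{ for every first integral }f\}.$$

Thus a pointwise almost periodic homeomorphism of a closed surface is minimal or has a nonconstant first integral.

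The last theorem answers the question for each σ-compact locally compact group. Let $N_G$ be the closed normal subgroup of elements of $G$ that act trivially on every distal $G$-system.

**Theorem D.** *Let $G$ be a σ-compact locally compact Hausdorff group.*

1. *If $G/N_G$ is compact, every distal $G$-system is equicontinuous.*
2. *Otherwise, every distal $G$-system $Z$ embeds in a nontrivial distal $G$-system that has no nontrivial equicontinuous factor. The larger space can be taken contractible, and metrizable if $Z$ is.*

The second case includes all noncompact abelian groups in this class and all countably infinite residually finite groups, since for these $N_G$ is trivial.

**The idea of the counterexamples.** If $a_n$ and $b_n$ lie on a common orbit and $(a_n,b_n)\to(a,b)$, then every first integral takes the same value at $a$ and $b$. This is the classical prolongation relation; see [3]. It can link distinct minimal sets without creating proximal pairs. We link existing orbits by adding slowly moving new ones, and repeat at smaller scales to link the new orbits to the old. The use of nested periodic balls is familiar from constructions such as that of Bowen and Franks [5].

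Sections 3, 4 and 5 are independent of one another.

## 2. Preliminaries

We use the following standard facts [1]. A distal system is pointwise almost periodic. Subsystems, products and factors of distal systems are distal.

**Lemma 2.1.** *A system that is a union of distal subsystems is distal.*

*Proof.* Every point lies in a distal minimal set. Two distinct points lie either in the same such set or in two disjoint compact invariant sets. In neither case are they proximal. ∎

Call a system *anomalous* if it is nontrivial and distal, has a fixed point, and has only constant first integrals. A nontrivial factor of an anomalous system is anomalous.

**Lemma 2.2.** *An anomalous system has no nontrivial equicontinuous factor.*

*Proof.* Such a factor $Y$ would have a fixed point $p$ and a point $y\ne p$. Choose a continuous $u:Y\to[0,1]$ with $u(p)=0$ and $u(y)=1$. By equicontinuity, $x\mapsto\sup_g u(gx)$ is continuous. It is invariant and nonconstant, a contradiction. ∎

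## 3. General groups: proof of Theorem D

Part 1 holds because actions of compact groups are equicontinuous. Assume that $G/N_G$ is not compact.

**Step 1: escaping a compact set.** *For every nonempty compact $F\subset G$ there are a distal system $Y$, a point $y\in Y$ and $g\in G$ with $gy\notin Fy$.*

Choose $g\notin FN_G$. For each $s\in F$ we have $s^{-1}g\notin N_G$, so some point $y_s$ of some distal system satisfies $sy_s\ne gy_s$. The open sets $\{t\in G:ty_s\ne gy_s\}$ cover $F$. Take a finite subcover and form the corresponding product of pointed systems.

**Step 2: slowly varying functions.** Let $F_1\subset F_2\subset\cdots$ be compact symmetric neighbourhoods of the identity such that every compact set lies in one of them. Apply Step 1 to the $n$-fold product $F_n^n$, obtaining $Y_n,y_n,g_n$. Choose a continuous $\psi_n:Y_n\to[0,1]$ that is $0$ on $F_n^ny_n$ and $1$ at $g_ny_n$. Put
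$$m_{n,k}(y)=\max_{s\in F_n^k}\psi_n(sy),\qquad \varphi_n=\frac1n\sum_{k=1}^n m_{n,k}.$$
These functions are continuous, with $\varphi_n(y_n)=0$ and $\varphi_n(g_ny_n)=1$. For $t\in F_n$ we have $m_{n,k}(ty)\le m_{n,k+1}(y)$. Summing over $k$ and using the symmetry of $F_n$ gives
$$|\varphi_n(ty)-\varphi_n(y)|\le 1/n\qquad(t\in F_n,\ y\in Y_n).\tag{3.1}$$

**Step 3: the system.** Give $C(G,[0,1])$ the metrizable topology of uniform convergence on compact sets. The formula $(gv)(h)=v(hg)$ defines a jointly continuous action on it. The map sending $y\in Y_n$ to the function $h\mapsto\varphi_n(hy)$ is continuous and equivariant. Let $U_n$ be its image, and let $u_n$ be the image of $y_n$. By (3.1),
$$u_n\to0,\qquad g_nu_n\to1.\tag{3.2}$$

Let $U$ be the union of all the $U_n$ and of the constant functions with values in $[0,1]$. By (3.1), any sequence taken from sets $U_n$ with $n\to\infty$ has a subsequence converging to a constant. Hence $U$ is compact. It is distal by Lemma 2.1. Define
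$$X=\Big\{\sum_{k\ge1}2^{-k}a_k\,v_1v_2\cdots v_k\ :\ a_k\in[0,1],\ v_k\in U\Big\}\subset C(G,[0,1]).$$
This is a factor of $[0,1]^{\mathbb N}\times U^{\mathbb N}$, where $G$ acts trivially on the first factor. So $X$ is a compact metrizable distal system. It contains the constants $0$ and $1$, and it is star-shaped about $0$.

**Step 4: first integrals.** *For any $G$-system $Z$, every first integral $f$ on $X\times Z$ satisfies $f(x,z)=f(0,z)$.*

Let $x\in X$ have a representation with $a_j=0$ for $j>k$, and put $w=v_1\cdots v_k$. Take $t\in[0,1]$ with $a_k+t/2\le1$. Then
$$x'=x+2^{-k-1}t\,w\qquad\text{and}\qquad x_n=x+2^{-k-1}t\,w\,u_n$$
belong to $X$. For the first, replace $a_k$ by $a_k+t/2$. For the second, take $a_{k+1}=t$ and $v_{k+1}=u_n$.

By (3.2), $x_n\to x$, and $g_nx_n-g_nx'\to0$ uniformly on compact sets. Invariance and uniform continuity of $f$ give
$$f(x_n,z)-f(x',z)=f(g_nx_n,g_nz)-f(g_nx',g_nz)\longrightarrow0.$$
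Thus $f(x,z)=f(x',z)$. It follows that the last coefficient $a_k$ can be changed to $0$, in at most two such moves, without changing $f$. By induction, $f(x,z)=f(0,z)$ for every finite sum $x$. Finite sums are dense in $X$, so the claim follows.

Now let $Z$ be distal, and collapse $\{0\}\times Z$ to a point in $X\times Z$. The quotient is distal, contractible and nontrivial. It has a fixed point and contains $\{1\}\times Z\cong Z$. It is metrizable if $Z$ is. By Step 4 it is anomalous, and Lemma 2.2 completes the proof. ∎

## 4. Counterexamples on manifolds

Let $M$ be as in Theorem B. A *volume chart* is a smooth chart in which the volume is a constant multiple of Lebesgue measure. Such charts exist near every interior point: replace one coordinate by the integral of the density in that direction.

A *cell of period $q$* for a homeomorphism $S$ is a nonempty connected open set $C$, contained in a volume chart, such that $C,SC,\dots,S^{q-1}C$ are disjoint and $S^q=\mathrm{id}$ on $C$. The union of these $q$ sets is the *cycle* of $C$.

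### 4.1. A twist whose periodic regions all reach the boundary

Let $\mathbb B$ be the closed unit ball of $\mathbb C\times\mathbb R^{d-2}$, with coordinates $(\zeta,z)$. Put
$$a=(\tfrac14,0),\qquad b=(-\tfrac14,0),\qquad p=(0,e_1)\in\partial\mathbb B.$$
The existence of the *pole* $p$, a boundary point on the axis $\zeta=0$, is where $d\ge3$ is used.

**Lemma 4.1.** *For every integer $k\ge1$ there is a volume-preserving homeomorphism $h_k$ of $\mathbb B$ with the following properties.*

1. *It fixes $\partial\mathbb B$ pointwise. The maps $h_k^{\pm1}-\mathrm{id}$ have supremum norm and Lipschitz constant $O(1/k)$.*
2. *Every orbit closure is finite, or is a circle on which $h_k$ is an irrational rotation.*
3. *There is a countable family of cells for $h_k$ in $\operatorname{int}\mathbb B$ whose cycles are disjoint and have dense union. Each of these cells has $p$ in its boundary.*
4. *The point $a$ lies in none of these cycles, and $h_k^k(a)=b$.*

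*Proof.* We first construct a Lipschitz function $\beta:[0,\infty)\to[0,1]$ and a countable family $\mathcal J$ of disjoint open intervals with dense union, such that $\beta$ has a constant rational value on each $J\in\mathcal J$. The family will contain $(0,3/4)$, where $\beta=1$, and $(1,\infty)$, where $\beta=0$.

Enumerate the rationals in $(0,1)$ as $r_1,r_2,\dots$. Take the inverse of
$$y\mapsto y+\sum_{r_i<y}2^{-i}\qquad(0\le y\le1),$$
and extend it by the value $r_i$ across the $i$-th jump. This gives a nondecreasing 1-Lipschitz surjection $[0,2]\to[0,1]$. Any interval on which it is nonconstant contains a plateau, so the plateaus are dense. Reverse it, rescale its domain to $[3/4,1]$, and extend by constants to obtain $\beta$.

For $|z|<1$ put $\rho=2|\zeta|/(1-|z|)$, and define
$$h_k(\zeta,z)=\big(e^{\pi i\beta(\rho)/k}\zeta,\ z\big).$$
Let $h_k$ fix the points with $|z|=1$. This map rigidly rotates each circle on which $|\zeta|$ and $z$ are constant. It is therefore a volume-preserving homeomorphism satisfying (2). Its inverse is obtained by replacing $\beta$ with $-\beta$.

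On $\partial\mathbb B$ either $\zeta=0$ or $\rho\ge2$, so the boundary is fixed. The function $\beta(\rho)$ vanishes where $\rho\ge1$. Where $\rho\le1$ we have, almost everywhere,
$$|\zeta|\,|\nabla\rho|\le\rho+\rho^2/2\le3/2.$$
Hence the maps $h_k^{\pm1}-\mathrm{id}$, which are locally Lipschitz on the convex set $\operatorname{int}\mathbb B$, have derivative $O(1/k)$ there. This proves (1).

For $J\in\mathcal J$ let $q_J$ be the order of the root of unity $e^{\pi i\beta(J)/k}$, and set
$$C_J=\{(\zeta,z)\in\operatorname{int}\mathbb B:\ \rho\in J,\ 0<\arg\zeta<2\pi/q_J\}.$$
For each $z$ with $|z|<1$, the allowed values of $|\zeta|$ form a nonempty open interval. So $C_J$ is connected and has $p$ in its boundary. It is a cell of period $q_J$, and its cycle is dense in $\{\rho\in J\}$. This proves (3).

Finally, $\rho(a)=1/2$, and $q_J=2k$ for $J=(0,3/4)$. The point $a$ lies on a wall between two of the corresponding $2k$ sectors, and $h_k^k(a)=b$. This proves (4). ∎

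### 4.2. Placing the twists

A *marked ball* $D$ is the image of a given smooth embedding $\iota:\mathbb B\to\operatorname{int}M$ with constant Jacobian. Write $a_D=\iota(a)$ and $b_D=\iota(b)$. A *twist* in $D$ is a map $h_D$ equal to $\iota h_k\iota^{-1}$ on $D$, for some $k$, and to the identity elsewhere. By Lemma 4.1(1), as $k\to\infty$ the twist tends uniformly to the identity and its bi-Lipschitz constant on $M$ tends to $1$.

Let $\Omega$ be a connected open subset of a volume chart. Any two distinct points of $\Omega$ are the points $a_D,b_D$ of some marked ball $D\subset\Omega$. To see this, start with a small round ball, and use the fact that the volume-preserving diffeomorphisms of $\Omega$ act transitively on ordered pairs of distinct points [4].

**Lemma 4.2.** *Let $C$ be a cell for $S$, and let $\delta>0$. There is a countable family $\mathcal D$ of disjoint marked balls in $C$ with the following properties.*

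1. *$\operatorname{diam}S^jD<\delta$ for all $D\in\mathcal D$ and $j\in\mathbb Z$.*
2. *Every continuous $f:M\to\mathbb R$ with $f(a_D)=f(b_D)$ for all $D\in\mathcal D$ is constant on*
$$C^*=\overline C\setminus\bigcup_{D\in\mathcal D}\operatorname{int}D.$$

*Proof.* Tile $C$ by a family of closed coordinate cubes that have disjoint interiors and are locally finite in $C$. Since $S$ is periodic on $C$, after subdividing we may assume that all iterates of all cubes have diameter less than $\delta$.

Fix a cube $Q$. Enumerate all pairs $(O,O')$ of members of a countable base of $M$, and treat them in turn. At each stage let $\Omega$ be $\operatorname{int}Q$ minus the finitely many balls already chosen. This set is open and connected. If both $O$ and $O'$ meet $\Omega$, choose a marked ball $D\subset\Omega$ with $a_D\in O$ and $b_D\in O'$. Otherwise do nothing. Let $\mathcal D$ consist of the balls chosen in all the cubes.

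Let $f$ be as in (2), and let $x,x'\in Q\setminus\bigcup_D\operatorname{int}D$. At every stage $x,x'\in\overline\Omega$. So for all basic neighbourhoods $O\ni x$ and $O'\ni x'$, some ball has $a_D\in O$ and $b_D\in O'$. By continuity, $f(x)=f(x')$.

The set $Q\setminus\bigcup_D\operatorname{int}D$ contains $\partial Q$, so intersecting cubes give the same constant. Since $C$ is connected, $f$ is constant on $C\setminus\bigcup_D\operatorname{int}D$.

It remains to see that this set accumulates at every $x\in\partial C$. A connected neighbourhood of $x$ meets $C$. If it meets some $\operatorname{int}D$, then it also meets $\partial D$, because $x\notin D$. In either case it meets $C\setminus\bigcup_D\operatorname{int}D$. ∎

### 4.3. Proof of Theorem B

**Construction.** Fix a small $\eta>0$. We construct homeomorphisms $T_n$ and countable families $\mathcal C_n$ of cells for $T_n$ with disjoint cycles.

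Let $T_0=\mathrm{id}$. Let $\mathcal C_0$ consist of the open $d$-simplices of a finite triangulation fine enough that each simplex lies in a volume chart. For the cube, take the single cell $(0,1)^d$.

Given $T_{n-1}$ and $\mathcal C_{n-1}$, apply Lemma 4.2 with $S=T_{n-1}$ and $\delta=1/n$ to every $C\in\mathcal C_{n-1}$. Let $\mathcal D_n$ be the family of all the resulting balls. Choose numbers $\varepsilon_D>0$ with $\sum_{D\in\mathcal D_n}\varepsilon_D\le2^{-n}\eta$. In each $D$ choose a twist $h_D$ that is $e^{\varepsilon_D}$-bi-Lipschitz and moves points by at most $\varepsilon_D$.

Let $g_n$ equal $h_D$ on each $D\in\mathcal D_n$ and the identity elsewhere. It is a uniform limit of finite products of these twists. So it is a volume-preserving $e^{2^{-n}\eta}$-bi-Lipschitz homeomorphism that moves points by at most $2^{-n}\eta$. Set
$$T_n=T_{n-1}\circ g_n.$$

Suppose $D\in\mathcal D_n$ lies in a cell of $\mathcal C_{n-1}$ of period $q$. We call the sets $T_{n-1}^jD$, $0\le j<q$, *$n$-pieces*. All the $n$-pieces are disjoint and have diameter less than $1/n$. The map $g_n$ preserves $D$ and is the identity on the other $q-1$ pieces of its cycle. Thus $T_n$ permutes these $q$ pieces cyclically, and
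$$T_n^q|_D=h_D.\tag{4.1}$$
A cell of period $q'$ for $h_D$, as given by Lemma 4.1(3), is therefore a cell of period $qq'$ for $T_n$. Let $\mathcal C_n$ consist of all these cells, for all $D\in\mathcal D_n$.

Let $N_n$ be the union of the interiors of the $n$-pieces. The cycles of the cells of $\mathcal C_n$ are disjoint, and their union is a dense subset of $N_n$ that contains $N_{n+1}$. This completes the induction.

The maps $T_n$ are $e^\eta$-bi-Lipschitz, and the uniform distance from $T_n$ to $T_{n-1}$ is at most $e^\eta2^{-n}\eta$. So they converge uniformly to a volume-preserving $e^\eta$-bi-Lipschitz homeomorphism $T$. For small $\eta$ it satisfies the required estimates.

Put $F_n=M\setminus N_{n+1}$. These compact sets increase with $n$. We record two facts.

* **(a)** $F_n$ is $T_n$-invariant, and $T=T_n$ on $F_n$. Indeed, $T_n$ permutes the $(n+1)$-pieces, and $g_m$ is the identity on $F_n$ for $m>n$.
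* **(b)** $T$ permutes the $n$-pieces in the same way as $T_n$. Indeed, for $m>n$ every ball of $\mathcal D_m$ lies in a ball of $\mathcal D_n$, so $g_m$ preserves every $n$-piece.

By (a), $T$ is the identity on $F_0$. This set contains the boundaries of the initial cells, which proves (2).

**Orbit closures.** On $F_{n-1}$ we have $T_n=T_{n-1}$, and on $N_n$ the map $T_n$ is described by (4.1). By induction and Lemma 4.1(2), every orbit closure of $T_n$ is a periodic orbit or a cycle of circles as in (1). By (a), the same holds for the $T$-orbit closure of any point of $\bigcup_nF_n$.

Any other point lies in an $n$-piece for every $n$. By (b), for every $n$ its orbit closure has a partition into finitely many cyclically permuted closed sets of diameter less than $1/n$. These partitions are nested. So the orbit closure is an inverse limit of finite cycles, that is, an odometer or a periodic orbit. This proves (1). By Lemma 2.1, $T$ is distal.

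**First integrals.** Let $f$ be a first integral of $T$. For $D\in\mathcal D_n$, Lemma 4.1(4) shows that $a_D$ lies in no cycle of a cell of $\mathcal C_n$. Hence $a_D\in F_n$. By (a) and (4.1), $b_D$ lies on the $T$-orbit of $a_D$. So $f(a_D)=f(b_D)$ for the balls of every generation.

By Lemma 4.2, $f$ is constant on $C^*$ for every cell $C\in\mathcal C_n$ and every $n\ge0$. Note that
$$\partial C\subset C^*\subset F_n.$$
The second inclusion holds because $\overline C$ misses the other members of the cycle of $C$ and the cycles of the other cells.

The set $F_0$ is the union of the sets $C^*$ with $C\in\mathcal C_0$. Intersecting simplices give the same constant, and $M$ is connected. So $f$ has a constant value $c$ on $F_0$.

Suppose $f=c$ on $F_{n-1}$. Each $C\in\mathcal C_n$ has in its boundary the pole of a ball $D\in\mathcal D_n$, and this pole belongs to $\partial D\subset F_{n-1}$. Hence $f=c$ on $C^*$. By (a) and invariance, $f=c$ on every $T_n^jC^*$.

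Now let $x\in F_n\setminus F_{n-1}=N_n\setminus N_{n+1}$. If $x\in T_n^jC$ for some $C\in\mathcal C_n$, then $x\in T_n^jC^*$. Otherwise, by density of the cycles in $N_n$, every connected neighbourhood of $x$ meets some $T_n^jC$ without being contained in it. It therefore meets $T_n^j\partial C\subset T_n^jC^*$. In both cases $f(x)=c$.

Thus $f=c$ on every $F_n$. The boundary of an $n$-piece lies in $F_{n-1}$, so every point of $M$ is within $1/n$ of $F_{n-1}$. Hence $f\equiv c$. This proves (3), and Lemma 2.2 gives the last assertion. ∎

### 4.4. Flows

**Proposition 4.3.** *For $d\ge4$ the closed $d$-ball carries an anomalous flow that fixes the boundary pointwise.*

*Proof.* Write $\mathbb T=\mathbb R/\mathbb Z$. Let $Q$ be a cube of dimension $d-1\ge3$, and let $T$ be the homeomorphism of $Q$ from Theorem B. By the Alexander trick there is an isotopy $H_s$ from the identity to $T$ that fixes $\partial Q$. The map $[s,w]\mapsto(s,H_sw)$, $0\le s\le1$, identifies the mapping torus of $T$ with $\mathbb T\times Q$.

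The suspension of $T$ thus becomes a flow $\Psi^Q$ on $\mathbb T\times Q$. It is distal and has only constant first integrals. It moves the first coordinate at unit speed, and on $\mathbb T\times\partial Q$ it leaves the second coordinate fixed.

Model the $d$-ball by
$$\Delta=\{(\zeta,z)\in\mathbb C\times\mathbb R^{d-2}:|\zeta|+|z|\le1\}.$$
Let $\sigma$ be one minus the Cantor function, and put $\rho=|\zeta|/(1-|z|)$. Define
$$\psi_t(\zeta,z)=(e^{2\pi it\sigma(\rho)}\zeta,\ z),$$
with the points $|z|=1$ fixed. This is a flow that fixes $\partial\Delta$.

For each gap $J$ of the Cantor set, polar coordinates identify the shell $\{\rho\in J\}$ with $\mathbb T\times\Omega_J$. Here $\Omega_J$ is a connected open subset of the $(|\zeta|,z)$-space $\mathbb R^{d-1}$. On this shell, $\psi$ rotates at the constant speed $\sigma(J)>0$.

Tile each $\Omega_J$ locally finitely by closed cubes. Subdivide so that, over all $J$ together, the diameters of the cubes tend to zero. For each cube $Q\subset\Omega_J$, replace $\psi_t$ on $\mathbb T\times Q$ by $\Psi^Q_{\sigma(J)t}$.

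Each replacement agrees with $\psi$ on $\mathbb T\times\partial Q$ and differs from $\psi_t$ by at most $\operatorname{diam}Q$, for all $t$. So the result is a continuous flow, being a uniform limit of the flows obtained by finitely many replacements. It fixes $\partial\Delta$, and it is distal by Lemma 2.1.

A first integral is constant on each $\mathbb T\times Q$, hence on each shell. The closure of every shell contains $(0,e_1)$, and the union of the shells is dense. So the first integral is constant. ∎

## 5. First integrals in low dimensions

### 5.1. Stable minimal sets

In a pointwise almost periodic action, every invariant open set is a union of minimal sets. Call a minimal set *stable* if it has a base of invariant open neighbourhoods.

Suppose the space is locally compact, Hausdorff and second countable. Fix a countable base $\mathcal B$ of relatively compact open sets that is closed under finite unions. For $B\in\mathcal B$ let $\Lambda_B$ be the closed invariant set of points whose orbits lie in $\overline B$.

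**Lemma 5.1.** *For a pointwise almost periodic action on such a space, every nonempty invariant open set $W$ contains a stable minimal set.*

*Proof.* By Baire's theorem there is $x\in W$ outside all the nowhere dense sets $\partial\Lambda_B$. Let $K\subset W$ be its orbit closure, and let $V$ be a neighbourhood of $K$. Choose $B\in\mathcal B$ with $K\subset B\subset\overline B\subset V$. Then $x\in\Lambda_B$, so $x\in\operatorname{int}\Lambda_B$. This invariant open set contains $K$ and lies in $V$. ∎

For a pointwise almost periodic homeomorphism we use these standard facts. Its nonzero powers are pointwise almost periodic. Each point is recurrent, and its forward and backward orbits have the same closure. On a manifold, each component of an invariant open set is therefore periodic.

### 5.2. Results from surface dynamics

We use the following three theorems.

**(Br)** (Brouwer; see [11].) An orientation-preserving homeomorphism of the plane that has a nonwandering point has a fixed point.

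**(LT1)** (Le Calvez and Tal [15, Theorem A].) Let $f$ be a homeomorphism of $\mathbb T\times\mathbb R$ that is isotopic to the identity and has no topological horseshoe. Suppose all its orbits are relatively compact, and fix a lift to $\mathbb R^2$. Then every point has a rotation number, and the rotation number is continuous on the nonwandering set.

**(LT2)** (Le Calvez and Tal [15, Theorem G].) Let $f$ be an orientation-preserving homeomorphism of $S^2$ with no topological horseshoe. Then each recurrent point that is not fixed lies in an invariant open annulus $A$ such that $f|_A$ has no fixed point and is isotopic to the identity.

We need only the following part of the definition in [15]. A *topological horseshoe* is a compact set $Y$, invariant under some power $f^r$, such that $f^r|_Y$ and a full shift on at least two symbols have a common compact extension $Z$, and the fibres of $Z\to Y$ have at most $m$ points for some finite $m$.

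**Lemma 5.2.** *If every positively recurrent point of $f$ has a compact minimal orbit closure, then $f$ has no topological horseshoe.*

*Proof.* Suppose it has one. By Zorn's lemma, choose $Z'\subset Z$ minimal among the closed forward-invariant sets that map onto the shift. Take $z\in Z'$ over a sequence with dense forward orbit. Then $\omega(z)$ maps onto the shift, so $\omega(z)=Z'$ and $z$ is recurrent.

The image of $z$ in $Y$ is recurrent too, so the image of $Z'$ in $Y$ is a minimal set of $f^r$. Every minimal subset of $Z'$ maps onto it. Hence $Z'$ has at most $m$ minimal subsets. But $Z'$ has a minimal subset over each of the infinitely many periodic orbits of the shift. ∎

We also use an elementary fact:

$(*)$ If $C\subset S^2$ is connected and $E$ is a component of $S^2\setminus C$, then $S^2\setminus E$ is connected.

### 5.3. The sphere

**Proposition 5.3.** *Let $f$ be an orientation-preserving pointwise almost periodic homeomorphism of $S^2$. Then some positive power of $f$ has a nonconstant first integral.*

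*Proof.* Suppose not. In Steps 1–3, $g$ is an arbitrary positive power of $f$.

**Step 1.** *If $A$ is a $g$-invariant open annulus and $g|_A$ is isotopic to the identity, then $A$ contains a periodic point.*

The combination of Baire's and Brouwer's theorems in this step is similar to [20, §5]. Suppose $A$ has no periodic point. Its complement consists of two invariant continua $E_0$ and $E_1$.

We claim that every stable minimal set $K\subset A$ of $g$ separates $E_0$ from $E_1$. Otherwise there is a continuum $L\supset E_0\cup E_1$ disjoint from $K$. Choose an invariant open neighbourhood of $K$ disjoint from $L$. Let $U$ be one of its components, with $g^qU=U$ for some $q\ge1$.

The component $L'$ of $S^2\setminus U$ containing $L$ is $g^q$-invariant, since it contains $E_0$. By $(*)$, the open set $S^2\setminus L'$ is connected. Its complement is a continuum, so it is an open disc, and it lies in $A$. By (Br) it contains a fixed point of $g^q$. This contradiction proves the claim.

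Now let $C_0\supset E_0$ and $C_1\supset E_1$ be any disjoint invariant continua. The complement of $C_0\cup C_1$ is a nonempty invariant open subset of $A$. By Lemma 5.1 it contains a stable minimal set $K$. By the claim, $C_0$ and $C_1$ lie in different components $V_0$ and $V_1$ of $S^2\setminus K$, and both components are invariant. Let $O$ be the component of $S^2\setminus\overline{V_1}$ containing $V_0$. Then $O$ is open and invariant, and
$$C_0\subset O,\qquad\overline O\cap C_1=\emptyset.$$
Both $\overline O$ and $S^2\setminus O$ are continua, the latter by $(*)$.

We can therefore repeat the construction for the pairs $(C_0,S^2\setminus O)$ and $(\overline O,C_1)$. Starting from $(E_0,E_1)$, we obtain invariant open sets $O_r$, for dyadic $r\in(0,1)$, with
$$E_0\subset O_r,\qquad\overline{O_r}\subset O_s\subset S^2\setminus E_1\qquad(r<s).$$
As in Urysohn's lemma, the function $x\mapsto\inf(\{r:x\in O_r\}\cup\{1\})$ is continuous. It is invariant, equal to $0$ on $E_0$ and equal to $1$ on $E_1$. This contradicts our assumption.

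**Step 2.** *Let $p$ be a fixed point of $g$, and let $B$ be a small closed round disc centred at $p$. Then $B$ contains an invariant continuum that contains $p$ and has more than one point.*

This is a classical argument of Birkhoff. Let $\Lambda$ be the set of points whose full orbit lies in $B$. By pointwise almost periodicity, a point belongs to $\Lambda$ as soon as its forward orbit or its backward orbit lies in $B$. The component of $p$ in $\Lambda$ is invariant, so it suffices to show that it is not a point. This is clear if $p\in\operatorname{int}\Lambda$.

Otherwise, take closed round discs $B_i\subset\operatorname{int}B$ centred at $p$ and shrinking to $p$. There is a least $n_i\ge1$ with $g^{n_i}B_i\not\subset\operatorname{int}B$, and $n_i\to\infty$. The disc $g^{n_i}B_i$ contains an arc $\gamma_i\subset B$ from $p$ to $\partial B$, and $g^{-j}\gamma_i\subset B$ for $0\le j\le n_i$. A Hausdorff limit of a subsequence of the $\gamma_i$ is a continuum joining $p$ to $\partial B$. All its backward iterates lie in $B$, so it lies in $\Lambda$.

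**Step 3.** *If $p_0\ne p_1$ are fixed points of $g$, then the rotation number of any lift of $g$ on $S^2\setminus\{p_0,p_1\}$ is constant.*

Rotation numbers exist by (LT1) and Lemma 5.2. Let $x,y\notin\{p_0,p_1\}$. Choose disjoint closed round discs $B_i$ centred at $p_i$ that miss $x$ and $y$. Let $C_i\subset B_i$ be the continua given by Step 2.

Let $A$ be the component of $S^2\setminus(C_0\cup C_1)$ that contains $S^2\setminus(B_0\cup B_1)$. Every other component lies in a single $B_i$. So $A$ is the only component whose boundary meets both $C_0$ and $C_1$, and hence it is invariant. Its complement has exactly two components $E_0,E_1$, with $C_i\subset E_i\subset B_i$. Thus $A$ is an open annulus.

Neither $E_i$ is a point. The prime end compactification of $A$ is therefore a closed annulus $\mathbb T\times[0,1]$, and $g|_A$ extends to a homeomorphism of it [16]. Extend further to a homeomorphism $\hat g$ of $\mathbb T\times\mathbb R$, by letting the nearer boundary map act on each circle $\mathbb T\times\{t\}$ with $t\notin[0,1]$.

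The map $\hat g$ preserves the orientation and the ends, so it is isotopic to the identity. All its orbits are relatively compact. A recurrent point of a circle homeomorphism has a minimal orbit closure, so Lemma 5.2 applies to $\hat g$. The nonwandering set of $\hat g$ contains $A$, and hence contains $\mathbb T\times[0,1]$.

By (LT1), the rotation number $\hat\rho$ of a lift of $\hat g$ is continuous on $\mathbb T\times[0,1]$. It is constant on each boundary circle. So $\hat\rho|_A$ extends continuously to $S^2$, with one constant value on $E_0$ and one on $E_1$. This extension is a first integral of $g$. By assumption it is constant, so $\hat\rho(x)=\hat\rho(y)$.

Finally, $A$ is essential in $S^2\setminus\{p_0,p_1\}$. With compatible orientations, the two angular coordinates on $A$ differ by a continuous real function on $A$. This function is bounded on each orbit, since orbit closures in $A$ are compact. So, for compatible lifts, the two rotation numbers agree on $A$. This proves Step 3.

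**Step 4.** No positive power of $f$ is the identity, by our assumption. So, by Lemma 5.2, (LT2) provides an invariant annulus for each positive power.

Step 1, applied to the annulus for $f$, gives a periodic orbit of least period $q\ge2$. Also $f$ has a fixed point, by the Lefschetz theorem. Hence $g=f^q$ has at least three fixed points.

Let $A$ be an annulus given by (LT2) for $g$, with complementary continua $E_0,E_1$. Each $A\cup E_i$ is an invariant open disc. By (Br) it contains a fixed point $p_i$ of $g$, which must lie in $E_i$.

By Step 3 the rotation number on $S^2\setminus\{p_0,p_1\}$ is constant. It is an integer, because there is a third fixed point. Choose the lift $\tilde g$ for which it is zero.

By Step 1, $A$ contains a periodic point of $g$. Its rotation number is zero, so its lifts are periodic for $\tilde g$. Since $A$ is essential in $S^2\setminus\{p_0,p_1\}$, its preimage in the universal cover is a $\tilde g$-invariant topological plane. By (Br), $\tilde g$ has a fixed point in this plane. So $g$ has a fixed point in $A$, a contradiction. ∎

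### 5.4. Proof of Theorem C

Let $W$ be a nonempty invariant open set. We first construct a nonzero first integral with compact support in $W$.

**Homeomorphisms of surfaces.** Let $T$ be the homeomorphism. By Lemma 5.1 we may shrink $W$ so that it is relatively compact. If a minimal set in $W$ has nonempty interior, then it is compact and open, and its indicator function will do. So assume that all minimal sets in $W$ are nowhere dense.

*Reduction to genus zero.* Repeated use of Lemma 5.1 gives arbitrarily many distinct stable minimal sets in $W$. Hence $W$ contains arbitrarily many disjoint nonempty invariant open sets.

The set $W$ lies in a compact subsurface $P$. A connected nonplanar open subset of $P$ carries mod 2 homology classes with nonzero intersection number. So $P$ contains at most $\dim H_1(P;\mathbb Z/2)$ disjoint such subsets. It follows that some invariant open subset of $W$ has a planar component $W_0$.

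A positive power of $T$ preserves $W_0$ and its orientation. The end compactification $S$ of $W_0$ is a sphere [18], and this power extends to a homeomorphism $f$ of $S$. The map $f$ is pointwise almost periodic on $W_0$.

*Reduction to finitely many ends.* By Lemma 5.1, choose a nonempty $f$-invariant open set $U$ with $\overline U\subset W_0$. Only finitely many components of $S\setminus\overline U$ meet the compact set $S\setminus W_0$. Let $O$ be their union, and put $V=S\setminus\overline O$. Then $V$ is open and $f$-invariant, and $U\subset V\subset W_0$.

Let $V_0$ be a component of $V$. Each component of $S\setminus V_0$ meets $\partial V_0\subset\overline O$, and $\overline O$ has finitely many components. So $S\setminus V_0$ has finitely many components. Thus $V_0$ is homeomorphic to a sphere with finitely many punctures.

*The first integral.* A positive power of $f$ preserves $V_0$ and fixes each of its ends. Filling in the punctures gives an orientation-preserving pointwise almost periodic homeomorphism of a sphere. By Proposition 5.3, a further power has a nonconstant first integral $u$.

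The image of $u$ is a nondegenerate interval. Compose $u$ with a nonnegative bump function that is nonzero somewhere on this interval and vanishes near the finitely many values of $u$ at the punctures. Extend the result by zero outside $V_0$. We obtain a nonzero continuous function $v\ge0$ with compact support in $V_0$, invariant under some $T^N$ with $N\ge1$. Then $\sum_{j=0}^{N-1}v\circ T^j$ is the required first integral.

**Distal flows on 3-manifolds.** Let $\phi_t$ be the flow. If $W$ consists of fixed points, any bump function supported in $W$ will do. Otherwise remove the fixed points from $W$, and use Lemma 5.1 to choose a stable minimal set $K$ in what remains.

By Furstenberg's theorem, $K$ has a nontrivial equicontinuous factor. This factor is a minimal rotation flow on a compact abelian group. A nontrivial character gives a continuous $\chi:K\to\mathbb T$ and a number $\lambda\neq0$ with
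$$\chi(\phi_tx)=\chi(x)+\lambda t.$$
Replacing $\chi$ by $-\chi$ if necessary, assume $\lambda>0$. Since the circle is an absolute neighbourhood retract and $K$ is stable, $\chi$ extends continuously to an invariant open set $U$ with $K\subset U\subset W$.

Let $c(t,x)$ be the continuous real lift of $\chi(\phi_tx)-\chi(x)$ with $c(0,x)=0$. It satisfies
$$c(t+s,x)=c(t,x)+c(s,\phi_tx).$$
On $K$ we have $c(1,\cdot)=\lambda$. By stability we may shrink $U$ so that $\lambda/2<c(1,\cdot)<2\lambda$ on $U$. Following Schwartzman's averaging method [19], put
$$\tilde\chi(x)=\chi(x)+\int_0^1c(s,x)\,ds.$$
Then
$$\tilde\chi(\phi_tx)=\chi(x)+\int_t^{t+1}c(s,x)\,ds,\qquad\frac{d}{dt}\tilde\chi(\phi_tx)=c(1,\phi_tx)\in(\lambda/2,2\lambda).$$

Hence $\Sigma=\tilde\chi^{-1}(0)$ is a global cross-section for the flow on $U$. Its return map $R$ is a homeomorphism, and $U$ is homeomorphic to the mapping torus of $R$ by a map taking orbits to orbits.

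In particular $\Sigma\times\mathbb R$ is homeomorphic to an open subset of the 3-manifold. It is classical that $\Sigma$ is then a surface: it is a generalized 2-manifold, and these are manifolds (see [7] and [21, Chapter IX]).

The orbit closures of $R$ are the intersections of $\Sigma$ with the minimal sets of the flow in $U$. They are compact and minimal. By the surface case, $R$ has a nonzero compactly supported first integral. Extend it to $U$ so that it is constant along orbits, and extend by zero outside $U$. This is the required first integral.

**The residual set.** Both cases are treated alike. For $B\in\mathcal B$, let $\Gamma_B$ be the union of the sets $\{f\ne0\}$ over all first integrals $f$ supported in $\operatorname{int}\Lambda_B$. The set $\operatorname{int}\Lambda_B\setminus\overline{\Gamma_B}$ is open and invariant, so it is empty by what we have just proved. Therefore $\Lambda_B\setminus\Gamma_B$ is closed and nowhere dense.

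Let $x$ lie outside these countably many sets, and let $K$ be its orbit closure. Every first integral is constant on $K$. If $y\notin K$, choose $B\in\mathcal B$ with $K\subset B$ and $y\notin\overline B$. Then $x\in\Lambda_B$, so $x\in\Gamma_B$. Thus some first integral satisfies $f(x)\ne0=f(y)$. ∎

## 6. Proof of Theorem A

**Low dimensions.** Consider a distal homeomorphism with $d\le2$, or a distal flow with $d\le3$. If it is minimal, Furstenberg's theorem applies.

Otherwise let $K\ne M$ be a minimal set. Take the product with a torus $\mathbb T^k$ carrying the trivial action, where $k\ge0$ is chosen to make the dimension exactly 2 or 3, respectively. Theorem C gives a nonzero first integral supported in $(M\setminus K)\times\mathbb T^k$. Its restriction to a suitable slice $M\times\{\theta\}$ is a nonconstant first integral on $M$. This gives a nontrivial equicontinuous factor.

**High dimensions.** By Theorem B and Proposition 4.3, the closed $d$-ball $B$ carries an anomalous homeomorphism if $d\ge3$, and an anomalous flow if $d\ge4$. Both fix $\partial B$ pointwise.

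Brown's mapping theorem [6] gives a continuous surjection $\pi:B\to M$ that is injective on $\operatorname{int}B$ and satisfies $\pi(\operatorname{int}B)\cap\pi(\partial B)=\emptyset$. Thus $\pi$ identifies only fixed points, and the action descends to $M$. The resulting system is a nontrivial factor of an anomalous system, so it is anomalous. By Lemma 2.2 it has no nontrivial equicontinuous factor. ∎

**A remaining question.** The function $\beta$ in Lemma 4.1 cannot be $C^1$, so the construction does not produce diffeomorphisms. I do not know whether every non-minimal distal $C^1$ diffeomorphism of a closed manifold has a nonconstant first integral. By Theorem C this holds on surfaces.
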